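# Unipotent elements with few non-trivial Jordan blocks in irreducible representations of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $F$ of characteristic $p\ge0$. For a unipotent element $u$ acting on a module $V$, let $b(u,V)$ be the number of its Jordan blocks of size greater than 1.

### Previous results

Suprunenko determined the irreducible modules on which a unipotent element has a single block [Su1]. For classical groups she also determined those with $b=1$ [Su2].

Testerman and Zalesski [TZ] settled $b=1$ for exceptional groups: then $G=G_2$, $u$ is regular and $\dim V\le7$. Craven [Cr] extended the classification of $b=1$ to finite almost quasisimple groups. Korhonen [Ko] treated the different condition that $u$ be distinguished in the ambient classical group.

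Lawther [La] computed the Jordan forms on the minimal and adjoint modules of exceptional groups. For general modules, the generation results of Guralnick and Saxl [GS] bound $\dim V$ in terms of $b$, the rank and the order of $u$, as in [TZ, §4]. That bound grows with $p$.

### New results

I extend the theorem of [TZ] from one non-trivial block to five. I also find, for every root system of rank at least 2, the optimal growth rate of $b$ that holds uniformly in $p$. To my knowledge these results are new, although I could not search the literature.

A *twist* of $V$ is its pullback $V^\sigma$ under a bijective endomorphism $\sigma$ of the algebraic group $G$. We identify the pairs $(u,V^\sigma)$ and $(\sigma(u),V)$. In Bourbaki's numbering, the *minimal* and *adjoint* modules are the irreducible modules with the following highest weights.

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
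| minimal | $\omega_1$ | $\omega_4$ | $\omega_1$ | $\omega_7$ | $\omega_8$ |
| adjoint | $\omega_2$ | $\omega_1$ | $\omega_2$ | $\omega_1$ | $\omega_8$ |

In all three theorems, $u\neq1$ is unipotent and $V$ is non-trivial and irreducible.

**Theorem A.** *Let $G$ be exceptional, and suppose $V$ is not a twist of a minimal or adjoint module. Then $b(u,V)\ge6$, with exactly the following exceptions up to twist. In each, $G=G_2$ and $u$ is regular.*

1. *$V=L(2\omega_1)$ and $p\ne2,7$. Here $b=3$.*
2. *$V=L(2\omega_1)$ and $p=7$. Here $b=4$.*
3. *$V=L(\omega_1+2\omega_2)$, of dimension 97, and $p=5$. Here $b=5$.*

Five is the largest bound that gives a finite list up to twist. Indeed, for $p\ne0,2,7$, a regular unipotent element of $G_2$ has $b=6$ on $L(\omega_1)\otimes L(p^k\omega_1)$ for every $k\ge1$.

**Theorem B.** *Let $G$ be exceptional. Then $b(u,V)\le2$ if and only if, up to twist, one of the following holds.*

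1. *$G=G_2$, $V$ is minimal, and $u$ is regular, subregular or a long root element.*
2. *$G=G_2$, $p\ne3$, $V$ is adjoint, and $u$ is regular.*
3. *$G=F_4$, $V$ is minimal, and $u$ is regular.*
4. *$G=E_6$, $p\ne3$, $V$ is minimal, and $u$ is regular.*

*Moreover $b=1$ exactly for regular $u$ in case 1.*

**Theorem C.** *Let the root system $\Phi$ of $G$ be of any type and of rank at least 2. Put $m=h^\vee-1$, where $h^\vee$ is the dual Coxeter number. There are constants $c,C>0$, depending only on $\Phi$, with the following properties.*

1. *For all $p$, $u$ and $V$, we have $b(u,V)\ge c(\dim V)^{1-1/m}$.*
2. *For all large primes $p$ there are irreducible modules $V_p$, with $\dim V_p\to\infty$, on which long root elements satisfy $b\le C(\dim V_p)^{1-1/m}$.*

Thus the optimal exponents for $G_2,F_4,E_6,E_7,E_8$ are $\frac23,\frac78,\frac{10}{11},\frac{16}{17},\frac{28}{29}$.

The ideas of projecting $u$ to a Levi factor and of passing to a power of order $p$ come from [TZ]. Estimating ranks by counting weights is standard, for instance in the work of Guralnick and Lawther on generic stabilizers. Lemma 6 is modelled on Joseph's proof of Bernstein's inequality.

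## 2. Notation and quoted results

Let $U$ be the group generated by the positive root elements $x_\alpha(t)$. Let $e_\alpha$ be the root vectors, $G_\alpha$ the root $SL_2$-subgroups, and $\theta$ the highest root. The Weyl module $W(\lambda)$ has character $\chi_\lambda$ and weight set $\Pi(\lambda)$. For dominant $\mu\le\lambda$ we have $\Pi(\mu)\subseteq\Pi(\lambda)$. A Jordan block of size $r$ is written $J_r$. If $p=0$, all dominant weights count as restricted and all modules as tilting.

**(Q1)** (Steinberg, Curtis; [St], [Ja].) Every irreducible module is a tensor product of twists of restricted ones. For $(G,p)=(F_4,2)$ or $(G_2,3)$, the restricted weights may be taken to be supported on the short simple roots. Restricted irreducible modules remain irreducible for $\operatorname{Lie}G$.

**(Q2)** (Premet [Pr].) For exceptional $G$ and restricted $\lambda$, the weight set of $L(\lambda)$ is $\Pi(\lambda)$, provided $(G,p)\ne(F_4,2),(G_2,2),(G_2,3)$.

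**(Q3)** ([Ja].)

- If $\langle\lambda+\rho,\beta^\vee\rangle\le p$ for all $\beta>0$, then $W(\lambda)$ is irreducible. Irreducible Weyl modules are tilting.
- Tilting modules are closed under tensor products, direct summands and restriction to $G_\alpha$.
- A tilting module with highest weight $\lambda$ has the indecomposable tilting module $T(\lambda)$ as a summand. It has a Weyl filtration beginning with the submodule $W(\lambda)$.
- An $SL_2$-module with all weights less than $p$ is semisimple and tilting.

**(Q4)** (Lawther [La].) For $p\ne2$, the non-identity classes of $G_2$ act on $L(\omega_1)$ as follows.

| class | $A_1$ | $\tilde A_1$, and $\tilde A_1^{(3)}$ if $p=3$ | subregular | regular |
|---|---|---|---|---|
| blocks | $2^2,1^3$ | $3,2^2$ | $3^2,1$ | $7$ |

For $p=2$ the four non-identity classes have orders $2,2,4,8$. For $p\ne3$ the regular class has blocks $(11,3)$ on $L(\omega_2)$, except that it has $(7,7)$ if $p=7$ and $(8,6)$ if $p=2$.

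In $F_4$, unipotent elements have order at most 16 if $p=2$. Non-regular ones have order at most 9 if $p=3$.

**(Q5)** ([Lü], [GiS].) A non-trivial irreducible module of an exceptional group has dimension at least 6, with equality only if $p=2$.

For $F_4$, the multiplicities of (long, short) roots in $L(\omega_3)$ are $(2,4)$ if $p=2$, $(1,3)$ if $p=3$, and $(2,5)$ otherwise. For $p\ne2$, long roots have multiplicity 3 in $L(2\omega_4)$.

Further quoted facts are stated where they are used.

## 3. General lemmas

**Lemma 1.** *Let $u=1+N$ be a unipotent operator on a finite-dimensional space $M$.*

*(a) Neither the number of blocks nor $b$ increases on passing to a subquotient.*

*(b) Suppose $M=\bigoplus M_i$ and $NM_{\ge i}\subseteq M_{\ge i+1}$. For $k\geq 0$, the number of blocks of size greater than $k$ is at least the rank of the map $M_{i-k}\to M_i$ induced by $N^k$.*

*(c) For $r\ge s$, the product $J_r\otimes J_s$ has $s$ blocks. At most one is trivial, and none is trivial if $r>s$.*

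*Proof.* (a) The number of blocks is $\dim\ker N=\dim\operatorname{coker}N$. Also $b$ is the number of blocks on $NM$.

(b) The number in question is the number of blocks on $K=N^kM$. The subquotient $(K\cap M_{\ge i})/(K\cap M_{>i})$ is trivial and contains the image of the given map. Apply (a).

(c) Here $N$ is multiplication by $x+y+xy$ on $F[x,y]/(x^r,y^s)$, and its cokernel is $F[y]/(y^s)$. Multiplication by $x+y$ is injective in degree $r-2$. So (b) gives $b\ge\min(r-1,s)$. ∎

Call a simple root $\alpha$ *visible* for $u$ if some conjugate of $u$ in $U$ has non-zero $\alpha$-coordinate. Every simple root is visible for a regular element. Let $Q_\alpha\le U$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha$.

**Lemma 2.** *Every $u\ne1$ has a visible root. If $G$ is exceptional and $p$ is as in (Q2), every long simple root is visible.*

*Proof.* Suppose no root is visible. Then $u^G\cap U$ lies in every $Q_\alpha$, so it is stable under representatives of all simple reflections. Hence it lies in $U\cap U^-=1$, a contradiction.

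Now suppose $\beta$ is visible, $\langle\beta,\alpha^\vee\rangle=-1$ and $\langle\alpha,\beta^\vee\rangle=-k$, where $p=0$ or $p>k$. We show that $\alpha$ is visible. The second assertion then follows by moving along the Dynkin diagram.

We may assume $u\in Q_\alpha$, with non-zero $\beta$-coordinate. By the commutator relations, $Q_\alpha$ has a quotient with weights $\beta,\alpha+\beta$ that is the natural $G_\alpha$-module. Conjugating by $G_\alpha$, make the $\beta$-coordinate zero and the $(\alpha+\beta)$-coordinate non-zero.

Now $u\in Q_\beta$, and it has non-zero image in the quotient with weights $\alpha,\alpha+\beta,\dots,\alpha+k\beta$. This $G_\beta$-module is irreducible. So some $G_\beta$-conjugate of $u$ has non-zero $\alpha$-coordinate. ∎

Fix a simple root $\alpha$. An *$\alpha$-string* is a coset $\Sigma$ of $\mathbb Z\alpha$ in the weight lattice. Its *level* is the value of the linear form that is $0$ on $\alpha$ and $1$ on the other simple roots. Put $V_\Sigma=\bigoplus_{\mu\in\Sigma}V_\mu$. Call $\Sigma$ *active* if it contains a weight of $V$ not orthogonal to $\alpha$. Finally put
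$$P_\alpha(V)=\sum_{\langle\mu,\alpha^\vee\rangle>0}\dim V_\mu .$$

**Lemma 3.** *Let $\alpha$ be visible for $u$.*

*(a) For each level $j$,*
$$b(u,V)\ge\sum_{\Sigma\text{ of level }j}b(x_\alpha(1),V_\Sigma),$$
*and each active string contributes at least 1.*

*(b) $\operatorname{rk}(u-1)\ge P_\alpha(V)$.*

*(c) If $u$ has order $pq$ and $\beta$ is visible for $u^q$, then $b(u,V)\ge P_\beta(V)/((p-1)q)$.*

*Proof.* Put $x=x_\alpha(1)$. We may assume $u\in xQ_\alpha$. Since $Q_\alpha$ raises levels, $u$ acts as $x$ on the quotients of the level filtration. This gives the inequality in (a), and also $\operatorname{rk}(u-1)\ge\operatorname{rk}(x-1)$.

Grade $V$ by $\alpha^\vee$ and put $y=x_{-\alpha}(-1)$. Then $y$ preserves $V_{<0}$, while $yxy$ maps $V_{<0}$ onto $V_{>0}$. If $v\in V_{<0}$ is fixed by $x$, then $yv=(yxy)y^{-1}v$ lies in $V_{<0}\cap V_{>0}=0$. So $x-1$ is injective on $V_{<0}$. This completes (a) and (b).

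For (c), each non-trivial block contributes at most $pq-q$ to the rank of $(u-1)^q=u^q-1$. ∎

**Lemma 4.** *Let $M$ be a tilting $SL_2$-module with weight spaces $M(j)$, and let $x\ne1$ be unipotent. Then $b(x,M)\ge\dim M(j)+\dim M(j+1)$ for all $j\ge1$.*

*Proof.* We may assume $M=T(k)$ with $k>0$. If $p=0$ or $k<p$, then $x$ has a single block. Otherwise $M$ is a summand of $L(p-1)\otimes T(k-p+1)$, so it is free over $\langle x\rangle$. In both cases there is no trivial block. Since $x$ acts trivially on $M_{\ge j}/M_{\ge j+2}$, Lemma 1(a) applies. ∎

**Lemma 5.** *If $G$ is exceptional, $u\ne1$, and $V_1,V_2$ are non-trivial irreducible modules, then $b(u,V_1\otimes V_2)\ge6$.*

*Proof.* Let $J_d$ be the largest block on either factor, say on $V_1$. Suppose it occurs $k$ times on $V_2$. By Lemma 1(c), $J_d\otimes V_2$ has at least $\dim V_2-k$ non-trivial blocks.

If $V_1$ has another block $J$, then $J\otimes V_2$ contains a copy of $V_2$. It contributes at least $k$ more, so $b\ge\dim V_2\ge6$.

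Otherwise $d=\dim V_1\ge6$. Then $b\ge(1-1/d)\dim V_2>5$, unless $d=\dim V_2=6$. In that case $p=2$ and $J_6$ is induced from $\langle u^2\rangle$. Hence so is $J_6\otimes V_2$, and its six blocks all have even size. ∎

By Lemma 5 and (Q1), it suffices to prove Theorem A for $V=L(\lambda)$ with $\lambda$ restricted. For $(F_4,2)$ and $(G_2,3)$ we may also assume that $\lambda$ is supported on short simple roots.

## 4. Theorem A for $E_6,E_7,E_8$ and $F_4$

### Types $E_n$

Take $\alpha=\alpha_4$. By Lemmas 2 and 3 and (Q2), it suffices to find six strings of one level, each containing two elements of $\Pi(\lambda)$.

Every $\lambda$ under consideration dominates one of the following:
$$E_6:\ \omega_3,\ \omega_5,\ \omega_1+\omega_6;\qquad E_7:\ \omega_2,\ \omega_6;\qquad E_8:\ \omega_1 .$$
This is read from Bourbaki's tables. By induction, one need only check fundamental weights and sums of two minuscule or adjoint weights.

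For $E_6$, label the string of $\omega_1-\sum c_i\alpha_i$ by $c_1c_2c_3c_5c_6$. The 27 weights in $\Pi(\omega_1)$ form six strings with two weights,
$$10100,\ 11110,\ 11111,\ 11221,\ 21221,\ 22321,$$
and fifteen strings with one weight,
$$\begin{gathered}00000,\ 10000,\ 11100,\ 10110,\ 10111,\ 11210,\ 21210,\ 11211,\\ 11121,\ 21211,\ 12221,\ 21321,\ 22221,\ 22331,\ 22332.\end{gathered}$$

The set $\Pi(\omega_3)$ consists of the sums of two distinct elements of $\Pi(\omega_1)$. The following seven sums are distinct, have digit sum 11, and each involves a two-weight string:
$$\begin{gathered}10100+21321,\quad10100+22221,\quad11110+11221,\quad11111+11211,\\11111+11121,\quad11221+10111,\quad21221+10110.\end{gathered}$$
This settles $\omega_3$, and $\omega_5$ follows by symmetry.

The set $\Pi(\omega_1+\omega_6)$ consists of the differences of elements of $\Pi(\omega_1)$. Here we use the eight level-zero strings
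$$\pm(11110-10111),\quad\pm(11111-11210),\quad\pm(11221-21211),\quad\pm(21221-12221).$$

In $E_7$, the weights $\omega_2$ and $\omega_6$ are Weyl-conjugate to $\omega_3-\omega_7$ and $\omega_5-\omega_7$ respectively. In $E_8$, $\omega_1$ is conjugate to $\omega_2-\omega_8$. By saturation, $\Pi(\lambda)$ therefore contains a translate of the $E_6$-set $\Pi(\omega_3)$ or $\Pi(\omega_5)$. The same seven strings apply.

### Type $F_4$

Use Bourbaki's coordinates, in which $\alpha_2=\varepsilon_3-\varepsilon_4$ and $\alpha_3=\varepsilon_4$. The dominant weights begin
$$0<\omega_4<\omega_1<\omega_3<2\omega_4<\omega_1+\omega_4,$$
and all others dominate $\omega_1+\omega_4$. The orbits of these six weights consist of all lattice vectors of squared length $0,1,\dots,5$ respectively.

The set $\Pi(\omega_3)$ has 145 elements. Of these, 51 have $x_3>x_4$ and 59 have $x_4>0$.

**The case $p=2$.** Here $\lambda=\omega_3$ or $\omega_3+\omega_4$. In the first case (Q5) gives $P_\beta\ge51$ for every root $\beta$. In the second, the orbit of $\lambda$ consists of the signed permutations of $\frac12(5,1,1,1)$, $(2,1,1,1)$ and $\frac12(1,3,3,3)$, which gives $P_\beta\ge72$. Lemma 3(c) yields $b\ge51/8>6$.

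**The case $p\ne2$.** The root $\alpha_2$ is visible, and the level is $6x_1+2x_2+x_3+x_4$. If $\lambda\ge\omega_1+\omega_4$, the following weights lie in six different active strings of level 3:
$$(0,1,1,0),\ (1,-1,0,-1),\ (0,0,2,1),\ (0,2,0,-1),\ \tfrac12(1,-1,3,-1),\ \tfrac12(1,1,1,-3).$$

If $\lambda=\omega_3$ or $2\omega_4$, use the level-zero strings through
$$\alpha_2,\ \tfrac12(1,-3,1,-1),\ \tfrac12(-1,3,1,-1),\ \tfrac12(1,-1,-1,-3),\ \tfrac12(-1,1,3,1).$$
The first has $SL_2$-weights in $\{0,\pm2\}$, so by Lemma 4 it contributes at least $\dim V_{\alpha_2}$. By (Q5), $b\ge6$ unless $p=3$ and $\lambda=\omega_3$.

In that last case, a non-regular $u$ has order at most 9, so Lemma 3(c) gives $b\ge51/6$. For regular $u$, use $\alpha_3$, with level $5x_1+2x_2+x_3$. Take the level-zero strings through
$$\alpha_3,\ \tfrac12(1,-1,-3,1),\ \tfrac12(-1,1,3,1),\ \tfrac12(1,-3,1,1),\ \tfrac12(-1,3,-1,1).$$
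They give $b\ge\dim V_{\alpha_3}+4=7$.

## 5. Theorem A for $G_2$

Abbreviate $a\omega_1+c\omega_2$ to $ac$. Put $A=L(10)$ and $B=L(01)$. Freudenthal's formula gives the following weight multiplicities.

| | dim | 00 | 10 | 01 | 20 | 11 | 30 | 02 | 21 | 40 | 12 | 31 | 03 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\chi_{20}$ | 27 | 3 | 2 | 1 | 1 | | | | | | | | |
| $\chi_{11}$ | 64 | 4 | 4 | 2 | 2 | 1 | | | | | | | |
| $\chi_{30}$ | 77 | 5 | 4 | 3 | 2 | 1 | 1 | | | | | | |
| $\chi_{02}$ | 77 | 5 | 3 | 3 | 2 | 1 | 1 | 1 | | | | | |
| $\chi_{21}$ | 189 | 9 | 8 | 6 | 5 | 3 | 2 | 1 | 1 | | | | |
| $\chi_{40}$ | 182 | 8 | 7 | 5 | 5 | 3 | 2 | 1 | 1 | 1 | | | |
| $\chi_{12}$ | 286 | 10 | 10 | 7 | 7 | 5 | 3 | 2 | 2 | 1 | 1 | | |
| $\chi_{03}$ | 273 | 9 | 7 | 7 | 5 | 4 | 4 | 3 | 2 | 1 | 1 | 1 | 1 |

Let $n=\dim V$, let $d_{ac}$ be the multiplicity of $ac$ in $V$, and let $n_j$ be the dimension of the $j$-weight space of $\theta^\vee$. Since $\langle i\alpha_1+j\alpha_2,\theta^\vee\rangle=j$,
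$$n_0=d_{00}+2\sum_{k\ge1}d_{k0},\qquad n_1=2d_{10}+2\sum_{k\ge0}d_{k1},\qquad P:=P_{\alpha_2}(V)=\frac{n-n_0}2.\tag{1}$$

We use the following extract from Lübeck's list [Lü] of the restricted $G_2$-modules of dimension at most 500.

**(Q6)** Let $5\le p\le19$, and let $\lambda$ be restricted with $L(\lambda)\ne W(\lambda)$. Suppose $n\le350$ if $p=5$, and $n\le35(p-1)/2$ otherwise. Then $L(\lambda)$ occurs below. The characters follow from Jantzen's sum formula.

| $p$ | $\lambda$ | $n$ | character |
|---|---|---|---|
| 5 | 12 | 97 | $\chi_{12}-\chi_{21}$ |
| 5 | 03 | 196 | $\chi_{03}-\chi_{30}$ |
| 7 | 20 | 26 | $\chi_{20}-\chi_{00}$ |
| 7 | 11 | 38 | $\chi_{11}-\chi_{20}+\chi_{00}$ |
| 11 | 21 | 125 | $\chi_{21}-\chi_{11}$ |
| 11 | 03 | 148 | $\chi_{03}-\chi_{21}+\chi_{11}$ |
| 11 | 40 | 155 | $\chi_{40}-\chi_{20}$ |

Apart from the two entries with $p=7$, Weyl modules of dimension at most 77 are irreducible for all $p\ge5$. Also $W(20)$ is irreducible for $p=3$.

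If $p=2$, only the Steinberg module $L(11)=W(11)$ needs attention. Here $P_\beta$ is 24 or 28 and $u^8=1$, so Lemma 3(c) gives $b\ge6$. If $p=3$, only $L(20)$ needs attention. Assume from now on that $p\ne2$.

### Step 1. Non-regular $u$ and $\lambda\in\{20,11,30,02\}$

First let $p=3$, so that $S^2A=L(20)\oplus F$. If $A=J_2^2\oplus J_1^3$, then $S^2A$ contains $J_2^6$. Otherwise $A=J_3\oplus M$ with $\dim M=4$, and $S^2J_3\oplus(J_3\otimes M)=J_3^6$. So $b\ge6$.

Now let $p\ne3$. Map $X=SL_2$ into $G_\theta G_{\alpha_1}$ onto the first factor, onto the second factor, or diagonally. By the Jordan forms in (Q4), these three images meet the three non-regular classes. Their cocharacters are conjugate to $\theta^\vee$, $\alpha_1^\vee$ and $2\theta^\vee$.

The restriction $V|_X$ is tilting. Indeed, $A|_X$ is tilting and $B$ is a summand of $\Lambda^2A$. If $V=W(\lambda)$, then $V$ is a summand of a tensor product of copies of $A$ and $B$. Otherwise $p=7$ and the $X$-weights of $V$ are at most 6.

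For $\lambda=20$, we have $n_1=6$, and the $\alpha_1^\vee$-weights 1 and 2 have total multiplicity 8. In the other cases the weights include $\Pi(11)$, so these two numbers are at least 6 and 7. Lemma 4 with $j=1$ gives $b\ge6$.

### Step 2. Regular $u$ and $\lambda=20$

By Lemma 1(c), $A\otimes A=S^2A\oplus\Lambda^2A$ has seven blocks, at most one of them trivial. Grade by height. The degree-zero parts of the two summands have dimensions 4 and 3, so $S^2A$ has exactly four blocks. For $p\ne7$ we have $S^2A=L(20)\oplus F$, whence $b=3$.

Let $p=7$. Unipotent classes of $O(A)$ are determined by their Jordan form, so $u$ cyclically permutes an orthonormal basis $a_1,\dots,a_7$. The module $W(20)$ is the kernel of the contraction $S^2A\to F$, and its radical is spanned by $\sum a_i^2$. The products $a_ia_j$ with $i\ne j$ span $J_7^3$. Hence
$$W(20)=J_7^3\oplus J_6,\qquad L(20)=J_7^3\oplus J_5,\tag{2}$$
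and $b=4$.

From now on $p\ne2,3$.

### Step 3. Regular $u$ and $\lambda\in\{11,30,02\}$

Suppose $V=W(\lambda)$. Then $V$ is a summand of $A\otimes B$, $\Lambda^2B$ or $S^2B$ respectively. Its height-zero part has dimension $d_{00}+2d_{11}$, so it has at least $6,7,7$ blocks respectively.

If $p=7$, these modules are free over $\langle u\rangle$. If $p\ne7$, then (Q4) and Lemma 1(c) show that $A\otimes B$ has no trivial block and $B\otimes B$ has at most two. One of those two belongs to a trivial $G$-summand, since $\dim B\neq0$ in $F$. In all cases $b\ge6$.

It remains to treat $p=7$ and $V=W(11)/L(20)$. The module $A\otimes B=J_7^{14}$ contains $W(11)$, with quotient filtered by $W(20)$ and $A$. By (2), that quotient is $J_7^4\oplus J_6$. Schanuel's lemma gives $W(11)=J_7^9\oplus J_1$.

Splitting off the injective summand $J_7^3$ of $L(20)$, we see that $V$ is a quotient of $J_7^6\oplus J_1$ by a 5-dimensional submodule. Thus $\operatorname{rk}(u-1)\ge31$. Each block contributes at most 6 to the rank, so $b\ge6$.

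### Step 4. The remaining $\lambda$ with $V=W(\lambda)$

Here $\lambda=\lambda_0+\nu$, with $\nu$ dominant and $\lambda_0\in\{40,21,12,03\}$. Multiplication by a highest weight section of $H^0(\nu)$ embeds $H^0(\lambda_0)$ in $H^0(\lambda)$. By the table, $\omega_1+\nu$ therefore has multiplicity at least 7 in $V$.

Some Weyl conjugate of this weight pairs positively with $\alpha_2^\vee$. Its string is a tilting $G_{\alpha_2}$-module by (Q3). Lemmas 3(a) and 4 give $b\ge7$.

### Step 5. The remaining $\lambda$ with $V\ne W(\lambda)$

By (Q1), $V_0=e_{-\alpha_1}V_{\alpha_1}+e_{-\alpha_2}V_{\alpha_2}$. So $d_{00}\le d_{10}+d_{01}$, and hence $d_{00}\le n/7$. At least a third of each non-zero Weyl orbit pairs positively with $\alpha_2^\vee$. Thus $P\ge2n/7$.

Suppose $b\le5$, and let $u$ have order $pq$. Then $q=1$ unless $p=5$ and $u$ is regular, in which case $q=5$. Lemma 3(c) gives
$$P\le5(p-1)q,\qquad n\le\tfrac{35}2(p-1)q.\tag{3}$$

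Write $\lambda=ac$ and $t=(p-5)/2$. By (Q3), $2a+3c+5>p$, so
$$\lambda=(2a+3c)\alpha_1+(a+2c)\alpha_2\ge t\omega_1.$$
The hexagon $\Pi(t\omega_1)$ has $3t^2+3t+1$ points, of which $2t+1$ are orthogonal to $\theta$. Hence $P\ge(3t^2+t)/2$. For $t\ge9$ this exceeds $10t+20=5(p-1)$. So $p\le19$, and (Q6) applies.

For the three modules with $p=11$, formula (1) gives $P=51,64,63$, contradicting (3). The modules with $p=7$ have been treated. We are left with $p=5$, $u$ regular and $\lambda\in\{12,03\}$.

### Step 6. The two cases in characteristic 5

Take $u\in U$ and put $N=u-1$. On $A$, the operator $u^5-1=N^5$ is non-zero and raises heights by at least 5. Hence $u^5=x_\theta(c)$ with $c\ne0$.

The $G_\theta$-composition factors of $V$ have highest weights at most 6. Each $L(k)$ with $k\le4$ has one Jordan block and exactly one weight in $\{0,1\}$. The factors $L(5)$ and $L(6)$ have one and two blocks respectively. Therefore
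$$\dim\ker N^5\le n_0+n_1+n_5+2n_6.$$

For $\lambda=03$ the right side is $24+26+4+2=56$, so $\operatorname{rk}N^5\ge140$. Each block contributes at most 20, so $b\ge7$.

For $\lambda=12$ the right side is $13+12+2=27$. The height-4 part of $V$ has weights
$$4\alpha_1,\quad3\alpha_1+\alpha_2,\quad2\alpha_1+2\alpha_2,\quad\alpha_1+3\alpha_2,$$
with multiplicities $1,1,2,1$. We claim that it lies in $e_\theta V$.

The only weights with $\theta^\vee$-value at least 5 are $\lambda$ and $\lambda-\alpha_1$, of heights 13 and 12. Since $\theta$ has height 5, neither lies in a $\theta$-string through a weight of height 4. Those strings are therefore sums of modules $L(k)$ with $k\le4$, and $e_\theta$ maps onto their positive weight spaces. This covers the last three weights. The space of weight $4\alpha_1$ is also in the image, because it is one-dimensional and $4\alpha_1+\theta$ is a weight (it is conjugate to $\lambda$). The claim follows.

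By Lemma 1(b), $u$ has at least five blocks of size greater than 5. They contribute 25 to $\dim\ker N^5\le27$, so the other blocks have total size at most 2.

The module $V$ is self-dual and irreducible of odd dimension, hence orthogonal. Even block sizes therefore have even multiplicity, so $J_2$ does not occur. Thus $b=5$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

By Theorem A we may assume that $V$ is minimal or adjoint. For $(G_2,3)$ and $(F_4,2)$, the adjoint module is a twist of the minimal one. For the adjoint modules of type $E$, the $\alpha_4$-strings through $\alpha_2,\alpha_3,\alpha_5$ give $b\ge3$.

Besides (Q4), we use the following entries of Lawther's tables [La].

- We have $b\ge3$ for all non-identity classes of $E_7$ in dimension 56, and of $F_4$ in dimension 52 when $p\ne2$.
- We have $b\ge3$ for all non-regular non-identity classes of $G_2$ in dimension 14 when $p\ne3$, of $F_4$ in dimension 26, and of $E_6$ in dimension 27.
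- In dimensions 26 and 27, the regular class has $b=2$ if $p\ne3$. If $p=3$, its blocks are $(15,9,2)$ and $(15,9,3)$ respectively.
- For $F_4$ in dimension 26 with $p=3$, a non-regular class with $b=3$ has no block of size 2.

This settles everything except two cases in which the minimal Weyl module is reducible.

**$F_4$ with $p=3$.** Passing from dimension 26 to 25 shortens one block by 1. So non-regular classes still have $b\ge3$. The 25-dimensional module is orthogonal, which forces the regular class to have blocks $(15,9,1)$.

**$G_2$ with $p=2$.** The 6-dimensional module restricts to the long root subgroup $SL_3$ as the natural module plus its dual. This gives $b=2$ for long root elements and for the subregular class, which has order 4. A short root element has three active strings, so $b=3$. A regular element has order 8, hence a block of size at least 5, so $b=1$. ∎

## 7. Proof of Theorem C

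All constants, including implied ones, depend only on $\Phi$. Let $h$ be the Coxeter number.

We have $m=\langle\rho,\theta^\vee\rangle$, and $\langle\beta,\theta^\vee\rangle\in\{0,1\}$ for positive roots $\beta\ne\theta$. So exactly $2m-1$ positive roots are not orthogonal to $\theta$.

**Lemma 6.** *There is $c_1>0$ such that $\dim L(\lambda)\ge c_1a^m$ for every $p$ and every restricted $\lambda$ with largest coefficient $a$.*

*Proof.* We may assume $a\ge2h\ge6$. Then $p=0$ or $p>a$. Put $V=L(\lambda)$ and $k=\lfloor a/6\rfloor$.

By (Q1), and since $p\ne2,3$, the module $V$ is spanned by monomials in the $e_{-\alpha_i}$ applied to a highest weight vector. So the $\theta^\vee$-values of its weights fill an interval of integers. This interval contains $[-a,a]$.

Thus some composition factor $L(s)$ for $\operatorname{Lie}G_\theta$, with $s$ restricted, has the eigenvalue $k$. Since $p=0$ or $2k<p$, this forces $s\ge k$. Hence $e_\theta^k\ne0$ on $V$.

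For $0\le j\le k$, the operator $e_\theta^j\in\operatorname{End}V$ is a non-zero $U$-fixed vector of weight $j\theta$. So $L(j\theta)$ is a composition factor of $\operatorname{End}V$. Also $\langle j\theta+\rho,\beta^\vee\rangle\le3k+h-1<a$, so $L(j\theta)=W(j\theta)$. Weyl's dimension formula now gives
$$(\dim V)^2\ge\sum_{j=0}^k\prod_{\beta>0}\Bigl(1+j\frac{\langle\theta,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle}\Bigr)\ge\sum_{j=0}^k(j/h)^{2m-1}\ge\frac{k^{2m}}{2m\,h^{2m-1}}.$$
Since $k\ge a/12$, the lemma follows. ∎

### The lower bound

Put $n=\dim V$ and let $\alpha$ be visible for $u$. The fixed space of the torus $\alpha^\vee(F^\times)$ has codimension $2P_\alpha(V)$. At most $\dim G$ conjugates of this torus generate $G$, and $V^G=0$. By Lemma 3(b),
$$\operatorname{rk}(u-1)\ge P_\alpha(V)\ge\frac n{2\dim G}.$$

Write $V$ as a tensor product of twists of non-trivial restricted modules $L(\lambda_1),\dots,L(\lambda_s)$. Their height filtrations show that $(u-1)^{\ell+1}=0$, where $\ell=\sum_i\langle\lambda_i,2\rho^\vee\rangle$. Each factor has dimension at most $n/2^{s-1}$. So Lemma 6 gives
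$$\ell=O\bigl(s\,2^{-(s-1)/m}n^{1/m}\bigr)=O(n^{1/m}).$$
Since $b(u,V)\ge\operatorname{rk}(u-1)/\ell$, part 1 follows.

### Sharpness

We reduce a minimal infinite-dimensional representation modulo $p$.

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be the split Lie algebra of type $\Phi$ over $\mathbb Q$. It has an infinite-dimensional simple highest weight module $M$ with rational highest weight $\nu$ and Gelfand–Kirillov dimension $m$. In type $A$, take $\nu=-\omega_1$. In the other types, this follows from three published facts:

- The Joseph ideal $J$ is primitive, has rational infinitesimal character, and $U(\mathfrak g_{\mathbb C})/J$ has Gelfand–Kirillov dimension $2m$ [Jo1].
- Every primitive ideal is the annihilator of a simple highest weight module [Du].
- Such a module has half the Gelfand–Kirillov dimension of the corresponding primitive quotient [Jo2].

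Let $v$ be a highest weight vector, and grade $M$ by depth below $\nu$. Then $H(t):=\dim M_{\le t}=O(t^m)$.

*The element $z=e_{-\theta}$ acts injectively on $M$.* Otherwise it acts locally nilpotently, because the vectors killed by a power of $z$ form a submodule. The same then holds for all $\exp(\operatorname{ad}x)z$ with $x\in\mathfrak n$. These elements span $\mathfrak g$, so the PBW theorem makes $M$ finite-dimensional, a contradiction.

Put $K=M/zM$ and $r=\operatorname{ht}\theta$. Then $\dim K_{\le t}=H(t)-H(t-r)$, and this is non-decreasing in $t$. Hence
$$t\dim K_{\le t}\le\sum_{j=1}^t\dim K_{\le t+jr}\le H(t+tr),\qquad\text{so}\qquad\dim K_{\le t}=O(t^{m-1}).\tag{4}$$

Choose a ring $R=\mathbb Z[1/D]$ containing the coordinates of $\nu$. Put $M_R=U(\mathfrak g_R)v$ and $K_R=M_R/zM_R$. Since $z$ is central in $\mathfrak n^-$, the quotient $K_R$ is a cyclic $U(\mathfrak n_R^-)$-module. Apply generic freeness to its associated graded module for the PBW filtration. After enlarging $D$, it shows that $K_R$ is torsion-free. Its depth components are then free of finite rank, so (4) holds for $K_R\otimes F$, uniformly in $p\nmid D$.

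Let $\lambda$ be the restricted weight congruent to $\nu$ modulo $p$, and put $V_p=L(\lambda)$. The Verma module of this weight for $\operatorname{Lie}G$ has a unique simple graded quotient, which is $V_p$ by (Q1). Thus $V_p$ is a graded quotient of $M_R\otimes F$. Its depth is $\langle\lambda,2\rho^\vee\rangle=O(p)$. Since $z$ is the leading term of $x_{-\theta}(1)-1$,
$$b(x_{-\theta}(1),V_p)\le\dim\operatorname{coker}(x_{-\theta}(1)-1)\le\dim V_p/zV_p=O(p^{m-1}).$$

Finally, $M$ is infinite-dimensional, so some coordinate $\nu_i=x/y$, with $x,y\in\mathbb Z$ and $y>0$, is not a non-negative integer. Then $y\lambda_i-x$ is a non-zero multiple of $p$, so $\lambda_i\ge(p-|x|)/y$. Lemma 6 gives $\dim V_p\ge c_2p^m$ for large $p$, with $c_2>0$. This proves part 2. ∎
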